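\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Wmin}{\underline{\mathcal{W}}}
\newcommand{\ow}{\overline{w}}
\newcommand{\oc}{\overline{c}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{\textbf{Bid \& Sell and the bargaining gap:}\\
\textbf{a counterexample and nearly tight bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under the Bid \& Sell rule of Bogomolnaia and Moulin, agents share
indivisible goods and cash, and each of them can secure a certain utility
whatever the others do. These authors conjectured that the guarantees always
add up to at least the surplus of the worst partition of the goods. They
proved it for two agents.

We disprove the conjecture for every number $n\geq 3$ of agents, and show
that it is close to the truth. The shortfall is at most three times the
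largest individual guarantee, which is optimal up to the constant. As a
fraction of the worst surplus, the largest possible shortfall lies between
$1/(15n+2)$ and $O((\log n)^{13}/n)$.

When the goods are identical, the conjecture holds as stated for every $n$.
\end{abstract}

\section{Introduction}

When indivisible goods are owned in common, even the clumsiest way to hand
them out creates some surplus. If cash moves freely between the owners, it is
natural to ask that a division rule promise them at least that much in total.
The difficulty is that the promise made to an agent, her \textit{guarantee},
depends on her own utility only, while the worst partition depends on
everybody's.

Bogomolnaia and Moulin \cite{BM} ask this of their \textit{Bid \& Sell} rule
(\textbf{B\&S}). In each round the agents still present place bids, and the
highest bidder is the Buyer. Each of the others, the Sellers, spreads her bid
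over the goods as a vector of prices. The Buyer picks a bundle, pays every
Seller for it and leaves, and the Sellers continue with the unsold goods.

Write $\Gamma_n(u)$ for the guarantee of an agent with utility $u$, and
$\Wmin(\vec u)$ for the surplus of the worst partition at the profile $\vec
u$. The conjecture in \cite[section 9.1]{BM} is that B\&S \textit{reduces the
bargaining gap}, that is,
\begin{equation}
\sum_{i}\Gamma_n(u_i)\geq \Wmin(\vec u)\quad\text{at every profile }\vec u.
\label{conj}
\end{equation}
They prove the inequality for two agents (their Lemma 8), for agents who all
have the same utility (part of their Proposition 3), and for subadditive
utilities. They also check it for dichotomous utilities over identical goods.

We show that (\ref{conj}) is false for every $n\geq 3$, and we prove two
substitutes that hold at all profiles of monotone utilities. The first is
\begin{equation*}
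\sum_{i}\Gamma_n(u_i)\geq \Wmin(\vec u)-3\max_i\Gamma_n(u_i),
\end{equation*}
where for no $n\geq 3$ can the constant $3$ be lowered below $\frac1{16}$.
The second concerns the largest number $\rho_n$ such that
$\sum_i\Gamma_n(u_i)\geq\rho_n\Wmin(\vec u)$ for all sets of goods and all
profiles. For $n\geq 3$ it satisfies
\begin{equation*}
\frac{1}{15n+2}\;\leq\; 1-\rho_n\;\leq\;
O\Big(\frac{(\log n)^{13}}{n}\Big).
\end{equation*}
So the conjecture is true in the limit, and the error is $n^{-1+o(1)}$. The
following example previews the source of the error.

\stm{Example 0} \textit{There are four goods $a,y_1,y_2,y_3$, and
$Y=\{y_1,y_2,y_3\}$. Two agents both value $a$ at $16$. One of them wants
all of $Y$, while the other is content with any part of it:}
\begin{equation*}
v_G(S)=16\cdot\mathbf 1_{a\in S}+16\cdot\mathbf 1_{Y\subseteq S}\ ;\qquad
v_F(S)=16\cdot\mathbf 1_{a\in S}+16\cdot\mathbf 1_{Y\cap S\neq\varnothing}.
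\end{equation*}

Any division of the goods between these two yields at least $32$. Add a third
agent who enjoys $15$ plus $16$ per good, and the worst surplus is $47$. Now
suppose $v_G$ is a Seller with the bid $32$, and the Buyer takes one good at
random. The expected revenue of $v_G$ is $8$. The two person problem that
remains is worth at most $8$ to him if a good of $Y$ is gone, and at most $4$
if $a$ is gone, hence at most $7$ on average. He secures only $15$. This
suggests guarantees of $15$, $15$ and $16$, one unit short of $47$. Section 4
adds auxiliary goods that force the agents into these roles.

\paragraph{Contents}

Section 2 reviews earlier work and section 3 sets up the model. Section 4
gives the counterexample: Proposition 1.

Section 5 describes the tool behind our positive results, a protocol that
builds a partition of low surplus by passing a price from agent to agent.

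Section 6 applies it three times. The conjecture is true for identical goods,
and more generally for transitive utilities: Proposition 2. The two general
bounds are Propositions 3 and 4.

Section 7 lists what remains open. The longer proofs are in the Appendix
(section 8).

\section{Relevant literature}

The model, the rule and the conjecture come from \cite{BM}, and we know of no
later progress on (\ref{conj}). Our Lemma 1 $i)$ is the easy half of the
minimax argument in their Lemma 9. Their proof for two agents tests one
agent's price against the other agent's utility, and our protocol extends
this idea to a chain of $n$ agents.

The study of guarantees goes back to Steinhaus \cite{St}. For a non atomic
cake and general preferences it is developed in \cite{BM1}. Feige and Gafni
\cite{FG} study a different use of money, where agents with additive
utilities may sell goods at given market prices.

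The lowest mark order of section 5 is the last diminisher rule of Banach and
Knaster \cite{St}, or the moving knife of Dubins and Spanier \cite{DS},
applied to a chore. That argument needs all agents to cut the same number of
pieces. Our Lemma 6 deals with slightly different numbers of pieces. It is
related to cake cutting with unequal entitlements, where connected fair
shares need not exist \cite{SH}. Our proofs use none of these results.

\section{Basic definitions and notation}

\paragraph{Goods, utilities and prices}

The set $A$ contains $m$ goods and $N=[n]$ is the set of agents, $n\geq 2$. A
\textit{utility} is a weakly increasing function $u:2^A\to\mathbb R_+$ with
$u(\varnothing)=0$. A partition $(S_i)_{i\in N}$ assigns every good, and some
shares may be empty. The \textit{worst surplus} is
\begin{equation*}
\Wmin(\vec u)=\min_{(S_i)}\sum_{i\in N}u_i(S_i).
\end{equation*}

A \textit{price} is a vector $p\in\mathbb R_+^A$. We write $p(S)=\sum_{a\in
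S}p_a$, call $p(A)$ the \textit{total} of $p$, and compare prices coordinate
by coordinate. The set $\Delta_T(x)$ contains the prices supported on $T$
with total $x$. Also $T^c=A\setminus T$ and $(x)_+=\max\{x,0\}$.

\paragraph{The Bid \& Sell guarantee}

We use the recursion of \cite[section 7]{BM}. The guarantee $\Gamma_k(u|T)$
refers to $k$ agents sharing the goods in $T$. Put $\Gamma_1(u|T)=u(T)$ and
$\Gamma_k(u|\varnothing)=0$. For $k\geq 2$ and $T\neq\varnothing$, the bid
$x$ secures to a Seller and to a Buyer, respectively,
\begin{align*}
W_k(x|T)&=\max_{p\in\Delta_T(x)}\ \min_{T'\subseteq T}
\{\Gamma_{k-1}(u|T')+p(T\setminus T')\},\\
L_k(x|T)&=\min_{p\in\Delta_T((k-1)x)}\ \max_{S\subseteq T}\{u(S)-p(S)\}.
\end{align*}
Both are continuous in $x$. The first increases weakly from $0$, the second
decreases weakly to $0$, and $\Gamma_k(u|T)$ is their common value where they
cross. Therefore, for every $x\geq 0$,
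\begin{equation}
\min\{W_k(x|T),L_k(x|T)\}\leq\Gamma_k(u|T)\leq\max\{W_k(x|T),L_k(x|T)\}.
\label{cross}
\end{equation}
We write $\Gamma_n(u)=\Gamma_n(u|A)$. It is homogeneous of degree one in $u$.

\section{A counterexample for three or more agents}

We need two upper bounds on the guarantee.

\stm{Lemma 1}

\noindent $i)$ \textit{Let $k\geq 2$, and let the price $q$ and the number
$h$ satisfy $u(S)\leq h+q(S)$ for all $S\subseteq T$. If the random set
$T'\subseteq T$ omits each good of $T$ with probability at most $\alpha$,
then}
\begin{equation*}
\Gamma_k(u|T)\leq\max\Big\{h,\ \mathbb E\,\Gamma_{k-1}(u|T')
+\frac{\alpha\,q(T)}{k-1}\Big\}.
\end{equation*}
$ii)$ \textit{If $T_0\subseteq T$ and $u(S)=u(S\cap T_0)$ for all $S\subseteq
T$, then $\Gamma_k(u|T)\leq\Gamma_k(u|T_0)$.}

\stm{Proof} For $i)$ use (\ref{cross}) at $x=q(T)/(k-1)$. The price $q$ gives
$L_k\leq h$. In $W_k$ the minimum over $T'$ is at most the expectation.

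Statement $ii)$ is clear if $k=1$ or $T_0=\varnothing$. Otherwise argue by
induction on $k$. Prices supported on $T_0$ give $L_k(x|T)\leq L_k(x|T_0)$,
and sets $T'$ containing $T\setminus T_0$ give $W_k(x|T)\leq W_k(x|T_0)$.
$\blacksquare$

\stm{Proposition 1} \textit{For every $n\geq 3$ and $\varepsilon>0$ there is
a set of goods and a profile such that}
\begin{equation*}
\Wmin(\vec u)\geq 15n+2,\qquad
\Gamma_n(u_i)\leq 15+\varepsilon\ \text{ for }i<n,\qquad
\Gamma_n(u_n)\leq 16+\varepsilon.
\end{equation*}
\textit{Hence the conjecture (\ref{conj}) is false, and $\rho_n\leq
1-\frac1{15n+2}$.}

\stm{Proof}

\noindent\textit{Step 1: the profile.} Let $A_2=\{a\}\cup Y$, $v_G$ and $v_F$
be as in Example 0. For $k=3,\dots,n$ add a new grid of goods
$Z_k=[m_k]^{n-1}\times[m_k']$. Here $m_3=4$, and the other sizes are chosen
below. Put $A_k=A_{k-1}\cup Z_k$, $A=A_n$ and $H=30n$.

An \textit{$i$-slice} of $Z_k$ is the set of its points with a given $i$-th
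coordinate. A set $S$ \textit{$i$-spans} $Z_k$ if it meets every $i$-slice.
For $i<n$, the utility $u_i(S)$ is the largest of the following numbers that
apply:
\begin{center}
\begin{tabular}{ll}
$v_G(S)$ & always;\\
$15$ & if $S$ $i$-spans some $Z_k$;\\
$15+16|S\cap A_2|$ & if $S$ $i$-spans $Z_3$;\\
$H$ & if for some $k\geq4$, $S$ $i$-spans $Z_k$ and meets $A_{k-1}$.
\end{tabular}
\end{center}
Finally $u_n(S)=H$ if $S$ $n$-spans some $Z_k$, and $u_n(S)=v_F(S)$
otherwise. All these functions are weakly increasing, vanish at $\varnothing$
and are at most $H$.

\smallskip\noindent\textit{Step 2: the worst surplus.} Fix a partition
$(S_i)$. We can assume that nobody's utility is $H$, because $H\geq 15n+2$.

For each $k$ there is an agent $i_k$ whose share $i_k$-spans $Z_k$. Otherwise
each $S_i$ misses an $i$-slice, and nobody receives the point common to these
$n$ slices. We have $i_k\neq n$, and for $k\geq 4$ agent $i_k$ receives
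nothing from $A_{k-1}$. So the agents $i_3,\dots,i_n$ are distinct, and $A_2$
is divided between $i_3$, agent $n$ and the one remaining agent $j$. The
surplus is at least
\begin{equation*}
15(n-2)+16|S_{i_3}\cap A_2|+v_F(S_n)+v_G(S_j).
\end{equation*}
The good $a$ contributes $16$ whoever gets it. The set $Y$ contributes at
least $16$, because either $j$ has all of it or one of the other two has part
of it. The surplus is therefore at least $15n+2$.

\smallskip\noindent\textit{Step 3: two person guarantees.} For $y\in Y$ we
apply Lemma 1 $i)$ three times:
\begin{center}
\begin{tabular}{llll}
conclusion & $h$ & $q$ & $T'$\\ \hline
$\Gamma_2(v_G|A_2\setminus y)\leq 8$ & $8$ & $8$ on $a$ & $\varnothing$\\
$\Gamma_2(v_G|Y)\leq 4$ & $4$ & $4$ on each good & $Y$ minus a random good\\
$\Gamma_2(v_F|A_2)\leq 16$ & $16$ & $16$ on $a$ & $\varnothing$
\end{tabular}
\end{center}

\noindent\textit{Step 4: the agents $i<n$.} On $A_3$ take $h=15$, and $q=16$
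on each good of $A_2$. Obtain $T'$ by deleting a uniformly random good of
$A_2$ and a uniformly random $i$-slice of $Z_3$, so that $\alpha=\frac14$. On
subsets of $T'$ the utility $u_i$ equals $v_G$. Both parts of Lemma 1 give
\begin{equation*}
\Gamma_3(u_i|A_3)\leq\max\Big\{15,\ \frac34\cdot 8+\frac14\cdot 4
+\frac14\cdot\frac{64}{2}\Big\}=15.
\end{equation*}
On $A_k$ with $k\geq 4$ take $h=15$, and $q=H$ on each good of $A_{k-1}$.
Delete a random $i$-slice of $Z_k$. The rest of $Z_k$ is then worthless to
$i$, so
\begin{equation*}
\Gamma_k(u_i|A_k)\leq\max\Big\{15,\ \Gamma_{k-1}(u_i|A_{k-1})
+\frac{H|A_{k-1}|}{m_k}\Big\}.
\end{equation*}

\noindent\textit{Step 5: agent $n$.} On $A_k$ with $k\geq3$ take $h=0$. Let
$q$ be $H$ on each good of $A_{k-1}$ and $H/m_k'$ on each good of $Z_k$. This
price is large enough, because a set that $n$-spans $Z_k$ contains at least
$m_k'$ of its goods. Deleting a random $n$-slice of $Z_k$ gives
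\begin{equation*}
\Gamma_k(u_n|A_k)\leq\Gamma_{k-1}(u_n|A_{k-1})
+\frac{H(|A_{k-1}|+m_k^{\,n-1})}{m_k'}.
\end{equation*}
Now choose $m_3',m_4,m_4',\dots,m_n,m_n'$ in this order, each large enough to
make its error term at most $\varepsilon/n$. $\blacksquare$

\section{Passing a price from agent to agent}

To bound $\Wmin$ from above we must exhibit a partition of low surplus. It
helps to read $u_i(S)$ as the cost to agent $i$ of doing the chores in $S$.

\subsection{The protocol}

Fix a utility $u$ and a \textit{budget} $b>0$. The agent offers to do any
chores in $T$ for a fee $f$ within her budget, plus a price $q$. The cheapest
offer that covers her costs has the value
\begin{equation*}
\mu(T)=\min\{f+q(T):\ 0\leq f\leq b,\ q\geq 0,\
u(S)\leq f+q(S)\text{ for all }S\subseteq T\}.
\end{equation*}
If the chores can also be done by others at the price $c$, she chooses $T$
optimally:
\begin{equation*}
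w(c)=\min_{T\subseteq A}\{\mu(T)+c(T^c)\},\qquad
\delta(c)=c(A)-w(c)=\max_{T\subseteq A}\{c(T)-\mu(T)\}.
\end{equation*}
Both $w$ and $\delta$ are non negative and weakly increasing in $c$, and $w$
is concave. For a number $C\geq 0$ put
\begin{equation*}
\ow(C)=\max_{c\in\Delta_A(C)}w(c),\qquad \phi(C)=(\ow(C)-b)_+ .
\end{equation*}
The function $\ow$ is concave and weakly increasing, with $0\leq\ow(C)\leq
C$. Hence $C/\ow(C)$ (where defined) and $C-\ow(C)$ increase weakly. The map
$\phi$ increases weakly and $\phi(C)\leq(C-b)_+$.

\stm{Lemma 2} \textit{For every price $c$ there is a price $c'\leq c$ with
$c'(A)\leq(w(c)-b)_+$ such that each $S\subseteq A$ has a subset $S'$ with}
\begin{equation*}
u(S')+c(S\setminus S')\leq b+c'(S).
\end{equation*}

\noindent\textbf{Proof} Take $T,f,q$ optimal for $w(c)$. Put
$c''_a=\min\{q_a,c_a\}$ on $T$ and $c''_a=c_a$ elsewhere, so that $c''(A)\leq
w(c)-f$. The set $S'=\{a\in S\cap T:q_a\leq c_a\}$ satisfies
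$u(S')+c(S\setminus S')\leq f+c''(S)$. To get $c'$, lower the coordinates of
$c''$ by the total amount $\min\{b-f,c''(A)\}$. $\blacksquare$

\medskip
Now fix a profile and budgets $b_i$, and index the objects above by $i$.
Start from a price $c^*$ that charges more than $\Wmin(\vec u)$ for each
good, and let $\Omega$ be its total. The agents take turns in some order
$i_n,i_{n-1},\dots,i_1$, and each replaces the current price $c$ by the price
$c'$ of Lemma 2.

One order is especially useful. The \textit{marks} of agent $i$ are the
numbers
\begin{equation*}
C^i_n=\Omega,\qquad C^i_{r-1}=\phi_i(C^i_r)\quad\text{for all integers }r\leq n.
\end{equation*}
In the \textit{lowest mark order} we put $I_n=N$. In round $r=n,\dots,1$ we
pick the agent $i_r\in I_r$ with the smallest mark $C^i_{r-1}$, breaking ties
by index, and put $I_{r-1}=I_r\setminus\{i_r\}$.

\stm{Lemma 3}

\noindent $i)$ \textit{For any order, the total $F$ of the final price
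satisfies}
\begin{equation*}
\Wmin(\vec u)\leq\sum_i b_i+F\qquad\text{and}\qquad
F\leq\phi_{i_1}\circ\cdots\circ\phi_{i_n}(\Omega).
\end{equation*}
$ii)$ \textit{In the lowest mark order,
$\phi_{i_r}\circ\cdots\circ\phi_{i_n}(\Omega)\leq C^{i_r}_{r-1}$ for every
$r$.}

\stm{Proof} For $i)$ apply Lemma 2 to agent $i_1$ and the set $A$, then to
agent $i_2$ and the goods left over, and so on. This gives disjoint shares
$S_i$ and a last leftover $S_0$ such that $\sum_iu_i(S_i)+c^*(S_0)\leq\sum_i
b_i+F$. The left side is at least $\Wmin(\vec u)$: either $S_0$ is empty, or
$c^*(S_0)$ alone is that large. The bound on $F$ holds because each $\phi_i$
is monotone.

For $ii)$, by induction the value before round $r$ is at most $C^i_r$ for all
$i\in I_r$. After the round it is at most $C^{i_r}_{r-1}=\min_{i\in
I_r}C^i_{r-1}$. $\blacksquare$

\subsection{From prices to safe bids}

In what follows $b_i=\Gamma_n(u_i)+\varepsilon$, and $\varepsilon>0$ tends to
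$0$ at the end. We will show that an agent who is slow to lower the price
could secure $b_i$ in B\&S, which is a contradiction. When we study a single
agent we rescale so that $b=1$.

\stm{Lemma 4} \textit{Let $b=1$, $h\leq 1$ and $k\geq1$. Then
$\Gamma_k(u|T)\geq h$ if some price $p$ satisfies}
\begin{align}
&\Gamma_{k-1}(u|T')+p(T\setminus T')\geq h\quad\text{for all }T'\subseteq T,
\label{sell}\\
&h+(k-1)p(T)\leq\mu(T).\label{buy}
\end{align}
\textit{For $k=1$ condition (\ref{sell}) is void.}

\stm{Proof} If $T$ is empty then $h\leq0$. Otherwise bid $x=p(T)$. Given
$q\in\Delta_T((k-1)x)$ put $f=\max_{S\subseteq T}\{u(S)-q(S)\}$. Either
$f>1$, or $f+q(T)\geq\mu(T)$ by the definition of $\mu$. In both cases $f\geq
h$. For $k=1$ this says $u(T)\geq h$. For $k\geq 2$ it says $L_k(x|T)\geq h$,
while (\ref{sell}) gives $W_k(x|T)\geq h$, and we apply (\ref{cross}).
$\blacksquare$

\section{Bounding the shortfall}

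\subsection{Identical goods}

Call a utility \textit{transitive} if the permutations of $A$ that leave it
unchanged act transitively on $A$. This is the case when $u(S)$ depends only
on $|S|$. Different agents may have different groups of symmetries.

\stm{Proposition 2} \textit{For every $n$, inequality (\ref{conj}) holds at
all profiles of transitive utilities.}

\stm{Proof} By Lemma 3 it suffices to show that a transitive agent with
$b=1>\Gamma_n(u)$ has the mark $C_0=0$. Suppose $C_0>0$, so that
$\ow(C_r)=C_{r-1}+1$ for $r\in[n]$.

The increments $C_r-C_{r-1}=1+C_r-\ow(C_r)$ are at least $1$ and increase
weakly with $r$. Hence so do their averages $P_r=(C_r-C_0)/r$. Put $P_0=0$.
As $C-\ow(C)$ is monotone, $\ow(rP_r)\geq\ow(C_r)-C_0=1+(r-1)P_{r-1}$.

The function $w$ is concave and invariant under a transitive group, so a
uniform price attains $\ow(C)$. With $\beta=|T^c|/m$ we obtain
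\begin{equation}
\mu(T)\geq 1+(r-1)P_{r-1}-rP_r\beta\quad\text{for all }T\text{ and }r\in[n].
\label{sym}
\end{equation}

We prove $\Gamma_k(u|T)\geq h:=1-P_k\beta$ by induction on $k$. For $k=1$ use
(\ref{sym}) and Lemma 4. For $k\geq2$ we may assume $h>0$. Put
$\lambda=h/(1-P_{k-1}\beta)\leq1$, and let $p$ charge $\lambda P_{k-1}/m$ for
each good. By induction $\Gamma_{k-1}(u|T')\geq\lambda(1-P_{k-1}|A\setminus
T'|/m)$, which gives (\ref{sell}). Also $p(T)=h+\lambda(P_{k-1}-1)\leq
h+P_{k-1}-1$, so
\begin{equation*}
h+(k-1)p(T)\leq 1+(k-1)P_{k-1}-kP_k\beta\leq\mu(T),
\end{equation*}
which is (\ref{buy}). For $k=n$ and $T=A$ we get $\Gamma_n(u)\geq1$, a
contradiction. $\blacksquare$

\subsection{An additive bound}

\stm{Proposition 3} \textit{For every $n$ and every profile,}
\begin{equation*}
\Wmin(\vec u)\leq\sum_{i\in N}\Gamma_n(u_i)+3\max_{i\in N}\Gamma_n(u_i).
\end{equation*}
\textit{In particular $\rho_n\geq\frac14$.}

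\medskip
The proof is in subsection 8.2. By Proposition 1, for each $n\geq3$ the
inequality fails if $3$ is replaced by a constant below $\frac1{16}$.

If the guarantees are within a bounded factor of each other, the relative
shortfall is thus $O(1/n)$, and this order is attained. But Proposition 3 is
weak when a few agents hold most of the guarantees. The next result covers
that case too.

\subsection{Many agents}

\stm{Proposition 4} \textit{There is an absolute constant $K_0$ such that,
for every $n\geq2$ and every profile,}
\begin{equation*}
\Wmin(\vec u)\leq\Big(1+K_0\frac{(\log n)^{13}}{n}\Big)
\sum_{i\in N}\Gamma_n(u_i).
\end{equation*}

The idea is that a large shortfall forces every agent with a small budget to
lower the price quickly. Most agents have small budgets, and together they
make up for the few slow ones. The two lemmas below are proved in subsections
8.3 and 8.4. Put
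\begin{equation*}
D=\lceil\ln^2(5en)\rceil+2,\qquad K=5D,\qquad
\kappa=\lfloor\log_2n\rfloor+1,\qquad \ell=2\kappa^2D.
\end{equation*}

\stm{Lemma 5} \textit{The marks of an agent with $b>\Gamma_n(u)$ have the
following properties.}

\noindent $i)$ $C_{-D}=0$.

\noindent $ii)$ \textit{If $C_0>0$, then $C_1\leq Kb$ and $C_0C_2\leq
K^2b^2$.}

\noindent $iii)$ \textit{If $3\ell\leq n$ and $\ow(Q)^2\geq6\ell bQ>0$, then
$C_\ell\leq\max\{12\ell b,\,2^{-\ell}Q\}$.}

\stm{Lemma 6} \textit{Let $n\geq3$ and $v\geq 0$, and let
$\phi_1,\dots,\phi_n$ be weakly increasing maps of $\mathbb R_+$ into itself
with $\phi_i(C)\leq C$. Suppose that each map brings $\Omega$ into $[0,v]$ in
at most $n+D$ iterations, and that all but at most $\frac n{4\kappa}$ of them
do so in at most $n-\ell$ iterations. Then some composition using each map
once brings $\Omega$ into $[0,v]$.}

\stm{Proof of Proposition 4} By Proposition 3 we may take $n$ so large that
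$3\ell\leq n$, $16\kappa\leq n$ and $K^2n^2\leq2^\ell$. Put
\begin{equation*}
\omega=48\kappa K^4\ell=O((\log n)^{13}),\qquad B=\sum_ib_i,\qquad
v=\frac{\omega B}{n}.
\end{equation*}
By Lemma 3 it suffices to find an order whose composition brings $\Omega$
into $[0,v]$. Suppose there is none.

\smallskip\noindent\textit{Step 1: the last two agents.} Let $y=i_2$ and
$z=i_1$ in the lowest mark order. Lemma 3 $ii)$ gives $C^z_0>v$ and
$\phi_z(C^y_1)>v$, hence $C_1^y>b_z$. By Lemma 5 $ii)$ the number $Q=C^z_2$
satisfies $0<Q\leq K^2b_z^2/v$. We claim that
\begin{equation}
\phi_x(b_z/K)\leq v\quad\text{for }x=y\text{ and for }x=z.\label{fin}
\end{equation}
For $x=z$ the left side is $0$. For $x=y$ it is at most
$\phi_y(C_1^y)=C_0^y$, which settles the case $C_0^y\leq v$. If $C_0^y>v$,
Lemma 5 $ii)$ gives $Kb_y\geq C_1^y>b_z$, and the left side is again $0$.

\smallskip\noindent\textit{Step 2: the other agents.} Fix $s\notin\{y,z\}$
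and run the rounds $n,\dots,3$ of the lowest mark rule without $s$. The set
of agents waiting in round $r$ is $I_r$ minus one agent. Indeed, if the
missing agent is not $i_r$ then $i_r$ is picked again, and otherwise the
waiting set is $I_{r-1}$.

In both cases the mark of the agent picked is at most $C^z_{r-1}$. As in
Lemma 3 $ii)$, the value after round $3$ is then at most $Q$. The two unused
agents are $s$ and some $x\in\{y,z\}$, so $\phi_x(\phi_s(Q))>v$. By
(\ref{fin}) we get $\ow_s(Q)\geq\phi_s(Q)>b_z/K$, and therefore
\begin{equation*}
\frac{\ow_s(Q)^2}{Q}\geq\frac{v}{K^4}.
\end{equation*}

\noindent\textit{Step 3: most agents are fast.} Suppose in addition that
$b_s\leq v/(6K^4\ell)$. Then Lemma 5 $iii)$ applies. We have $12\ell b_s\leq
v$ and $Q\leq K^2B^2/v\leq K^2n^2v\leq2^\ell v$, so $C^s_\ell\leq v$. Thus
$\phi_s$ needs at most $n-\ell$ iterations. The number of agents not covered
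by this argument is at most
\begin{equation*}
2+\frac{6K^4\ell B}{v}=2+\frac n{8\kappa}\leq\frac n{4\kappa}.
\end{equation*}
By Lemma 5 $i)$ no agent needs more than $n+D$ iterations. Lemma 6 now
provides the order that we assumed not to exist. $\blacksquare$

\section{Conclusion}

Bid \& Sell reduces the bargaining gap at all profiles only when $n=2$. With
more agents the shortfall is at most a constant multiple of one agent's
guarantee. It is also a vanishing fraction of the worst surplus, and it
disappears when every utility is transitive.

We have not found the exact order of $1-\rho_n$. Our two bounds differ by a
power of $\log n$, whose exponent we did not optimise, and we do not know
whether any logarithm is needed. The best constant in Proposition 3 lies
between $\frac1{16}$ and $3$. Finally, our counterexample uses many goods,
and the smallest number at which (\ref{conj}) can fail is unknown.

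\section{Appendix: missing proofs}

In subsections 8.1 to 8.3 the budget of the agent under study is $b=1$. We
use the convention $0\cdot\ln0=0$. For $0\leq M\leq C$ and $C>0$ define
\begin{equation}
g(M,C)=\max_{0\leq\xi\leq1}\{\xi C+(C-M)\ln(1-\xi)\}
=M-(C-M)\ln\frac{C}{C-M}\geq\frac{M^2}{2C}.\label{g}
\end{equation}
The maximum is at $\xi=M/C$, and the inequality is
$\xi+(1-\xi)\ln(1-\xi)\geq\xi^2/2$. We put $g(0,0)=0$.

\subsection{Safe play from nested prices}

Let $0=c_0\leq c_1\leq\dots\leq c_t$ be prices. Put $\delta_r=\delta(c_r)$,
$d_r=c_r-c_{r-1}$ and $\eta_r=\delta_r-\delta_{r-1}$. Then $\delta_0=0$ and
$0\leq\eta_r\leq d_r(A)$, because $\delta$ and $w$ are monotone. Define
\begin{equation*}
V_t(T)=\max_{1\geq\xi_1\geq\dots\geq\xi_t\geq0}\
\sum_{r=1}^t\{\xi_rd_r(T)+\eta_r\ln(1-\xi_r)\}.
\end{equation*}
The maximum exists by upper semicontinuity. For a maximiser $\xi$ put
$p^T=\sum_r\xi_rd_r$. Omitting the terms with $d_r=0$, put also
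\begin{equation*}
\oc=\sum_{r=1}^t\Big(1-\frac{\eta_r}{d_r(A)}\Big)d_r,\qquad\text{so that }
0\leq\oc\leq c_t\text{ and }\oc(A)=w(c_t).
\end{equation*}

\stm{Lemma 7} \textit{For all $T'\subseteq T$ and $k\geq1$,}
\begin{gather}
0\leq V_t(T)-V_t(T')\leq p^T(T\setminus T'),\label{grad}\\
0\leq V_t(T)\leq p^T(T)\leq\min\{\mu(T),\oc(T)\},\label{aff}\\
\Gamma_k(u|T)\geq\min\{1,V_t(T)/k\}.\label{base}
\end{gather}

\noindent\textbf{Proof} The function $V_t$ is monotone, and using at $T'$ the
maximiser for $T$ gives (\ref{grad}). The first two inequalities in
(\ref{aff}) are immediate, and so is the third if $\xi=0$.

Otherwise let $j$ be the last index with $\xi_j>0$, and multiply $1-\xi_r$ by
$1+\varepsilon$ for all $r\leq j$. This is feasible for small
$\varepsilon>0$. It changes the objective by
$\delta_j\ln(1+\varepsilon)-\varepsilon\sum_{r\leq j}(1-\xi_r)d_r(T)$, which
cannot be positive. Letting $\varepsilon\to0$ gives $p^T(T)\leq
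c_j(T)-\delta_j$. This is at most $\mu(T)$ by the definition of $\delta$. It
is at most $\oc(T)$ because $d_r(T)-\eta_r\leq(1-\eta_r/d_r(A))d_r(T)$.

We prove (\ref{base}) by induction on $k$, using Lemma 4 with
$h=\min\{1,V_t(T)/k\}$ and $p=p^T/k$. Condition (\ref{sell}) follows from
(\ref{grad}), and condition (\ref{buy}) from (\ref{aff}). $\blacksquare$

\medskip
If $V_t(A)\geq t\geq1$, our agent thus secures $1$ among $t$ agents. The next
lemma uses one more price for each further agent. We allow $t=0$, with
$V_0=0$ and $\oc=0$.

\stm{Lemma 8} \textit{Let $0\leq t<n$ and $V_t(A)\geq t$. Put
$X=w(c_t)/V_t(A)$ if $t\geq1$, and $X=0$ if $t=0$. Given prices
$c_{t+1},\dots,c_n\geq c_t$, put}
\begin{equation*}
s_j=w(c_{t+j})-w(c_t),\qquad E_j=c_{t+j}(A)-w(c_t),\qquad
P_j=X+\sum_{i=1}^j\frac{E_i}{s_i}.
\end{equation*}
\textit{If $s_j\geq1+(j-1)P_{j-1}$ for $j=1,\dots,n-t$, then
$\Gamma_n(u)\geq1$.}

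\stm{Proof} For $t\geq1$ put $\Phi=V_t/V_t(A)$ and $q^T=p^T/V_t(A)$. For
$t=0$ put $\Phi=1$ and $q^T=0$. Then $0\leq\Phi\leq1$. Writing $x=q^T(T)$,
Lemma 7 gives
\begin{equation*}
0\leq\Phi(T)-\Phi(T')\leq q^T(T\setminus T'),\qquad
t\Phi(T)\leq tx\leq\min\{\mu(T),\oc(T)\},\qquad x\leq X.
\end{equation*}

The price $e_j=c_{t+j}-\oc$ has total $E_j$. Put
$\theta_j(T)=(1-e_j(T^c)/s_j)_+$. By the definition of $w$ we have
$\mu(T)\geq w(c_{t+j})-c_{t+j}(T^c)=\oc(T)+s_j-e_j(T^c)$. Together with
$\mu(T)\geq tx$ this gives
\begin{equation}
\mu(T)\geq tx+s_j\theta_j(T).\label{room}
\end{equation}

Define set functions $\sigma_j$ and prices $\lambda_j$ by $\sigma_0=1$,
$\lambda_0=0$ and
\begin{equation*}
\sigma_j=\theta_j\sigma_{j-1}+(1-\theta_j)\frac t{t+j},\qquad
\lambda_j=\frac j{t+j}\sum_{i=1}^j\frac{e_i}{s_i}.
\end{equation*}
By induction $\frac t{t+j}\leq\sigma_j\leq1$ and $\sigma_j(A)=1$. For
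$T'\subseteq T$ the difference $\sigma_j(T)-\sigma_j(T')$ equals
\begin{equation*}
(\theta_j(T)-\theta_j(T'))\Big(\sigma_{j-1}(T)-\frac t{t+j}\Big)
+\theta_j(T')(\sigma_{j-1}(T)-\sigma_{j-1}(T')).
\end{equation*}
By induction again it lies between $0$ and $\lambda_j(T\setminus T')$.

We claim that $\Gamma_{t+j}(u|T)\geq\Phi(T)\sigma_j(T)$ for all $T$, whenever
$1\leq t+j\leq n$. For $j=0$ this follows from (\ref{base}). For $j\geq1$ put
$k=t+j$ and $\theta=\theta_j(T)$, and apply Lemma 4 with
\begin{equation*}
h=\Phi(T)\sigma_j(T),\qquad
p=\theta(q^T+\lambda_{j-1})+(1-\theta)\frac tk\,q^T.
\end{equation*}
If $k\geq2$, the induction hypothesis and $\sigma_{j-1}\geq t/k$ give
\begin{equation*}
\Gamma_{k-1}(u|T')\geq\theta\,\Phi(T')\sigma_{j-1}(T')
+(1-\theta)\frac tk\Phi(T')\geq h-p(T\setminus T'),
\end{equation*}
which is (\ref{sell}). Next, $h+(k-1)p(T)$ is at most
\begin{equation*}
\theta\big[1+(k-1)x+(k-1)\lambda_{j-1}(A)\big]
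+(1-\theta)\frac tk\big[\Phi(T)+(k-1)x\big].
\end{equation*}
The first bracket is at most $1+tx+(j-1)P_{j-1}\leq tx+s_j$. The second term
is at most $(1-\theta)tx$. So (\ref{buy}) follows from (\ref{room}), and the
claim is proved. For $j=n-t$ and $T=A$ it gives $\Gamma_n(u)\geq1$.
$\blacksquare$

\stm{Lemma 9} \textit{Let $j\geq2$, $s\geq5j$, $E\geq s^2/(2j)$ and
$0\leq(j-1)P\leq s$. Then $j(P+E/s)\leq E$ and $E\geq5(j+1)$.}

\stm{Proof} We have $E\geq\frac52s\geq5(j+1)$. Moreover
$jP\leq2s\leq\frac45E$ and $jE/s\leq\frac15E$. $\blacksquare$

\subsection{Proof of Proposition 3}

Run the protocol greedily: at the current price $c$, pick an unused agent who
minimises $w_i(c)-b_i$. Let $c_r$ be the price when $r$ agents are unused, so
that $c_1\leq\dots\leq c_n$, and let $F$ be the final total. By Lemma 3 it
suffices to prove $F<3b$, where $b$ is the budget of the last agent.

Rescale so that $b=1$ and suppose $F\geq3$. From now on $u$, $w$ and $\delta$
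refer to the last agent. Put $M_r=w(c_r)$ and $M_0=0$. She was available in
every round, so
\begin{equation*}
M_1\geq4\qquad\text{and}\qquad M_r\geq c_{r-1}(A)+1\quad\text{for }r\geq2.
\end{equation*}
In the notation of subsection 8.1 this gives $d_1(A)\geq4+\delta_1$, and
$d_r(A)\geq1+\delta_r$ for $r\geq2$.

Write $V_r=V_r(A)$, which increases weakly with $r$. Let $t$ be the largest
$r\in\{0,\dots,n\}$ with $V_r\geq r$. As $\Gamma_n(u)<1$, inequality
(\ref{base}) shows that $t<n$. We will check the hypothesis of Lemma 8, and
this gives the contradiction $\Gamma_n(u)\geq1$. In the notation of that
lemma,
\begin{equation*}
E_j=s_j+\delta_{t+j}\qquad\text{and}\qquad s_{j+1}\geq E_j+1.
\end{equation*}

\noindent\textit{Step 1: lower bounds on $\delta_t$ and $\delta_{t+1}$.} In
the definition of $V_r$ take $\xi_j=1-2^{j-r-1}$. Then
$\sum_j\eta_j\ln(1-\xi_j)=-\ln2\sum_{j\leq r}\delta_j$. Since
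$\xi_j\geq\frac34>\ln2$ for $j<r$, and $\xi_r-\ln2>-\frac15$, we get
\begin{equation}
V_r\geq3\xi_1+\sum_{j\leq r}\xi_j+\sum_{j\leq r}(\xi_j-\ln2)\delta_j
\geq r+2(1-2^{-r})-\frac{\delta_r}5.\label{geo}
\end{equation}
As $V_{t+1}<t+1$, we have $\delta_{t+1}>5$ if $t=0$, and
$\delta_{t+1}>\frac{15}2$ if $t\geq1$.

If $t\geq1$, then $V_t<t+1$ implies $\delta_t\geq1$. For $t\geq2$ this
follows from (\ref{geo}). For $t=1$ the choice $\xi_1=\frac34$ gives
$V_1\geq3-\delta_1$.

\smallskip\noindent\textit{Step 2: $s_1\geq1$, $E_1\geq9$ and $P_1\leq E_1$.}
If $t=0$, then $s_1\geq4$, $E_1\geq9$ and $P_1=E_1/s_1$. If $t\geq1$, then
$s_1\geq1+\delta_t\geq2$ and $E_1\geq\delta_t+\frac{17}2\geq9$. A constant
vector $\xi$ gives $V_t\geq g(M_t,M_t+\delta_t)$, so by (\ref{g})
\begin{equation*}
X\leq\frac{2(M_t+\delta_t)}{M_t}\leq2+\frac{\delta_t}2\leq\frac{E_1}2.
\end{equation*}
Hence $P_1=X+E_1/s_1\leq E_1$.

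\smallskip\noindent\textit{Step 3: $E_j\geq s_j^2/(2j)$ for $1\leq j\leq
n-t$.} Let $\xi$ attain $V_t$, and extend it by zeros up to the index $t+j$.
By (\ref{aff}) we have $\sum_r\xi_rd_r(A)\leq M_t$. For $0\leq\zeta\leq1$ the
vector $\xi_r+\zeta(1-\xi_r)$ is feasible for $V_{t+j}$, so
\begin{equation*}
V_{t+j}\geq V_t+\zeta E_j+\delta_{t+j}\ln(1-\zeta).
\end{equation*}
Maximising over $\zeta$ gives $g(s_j,E_j)\leq V_{t+j}-V_t<j$, and we apply
(\ref{g}).

\smallskip\noindent\textit{Step 4: induction.} We claim that $jP_j\leq E_j$
and $E_j+1\geq5(j+1)$ for $1\leq j\leq n-t$. For $j=1$ this is Step 2. If it
holds at $j-1\geq1$, then $s_j\geq1+(j-1)P_{j-1}$ and $s_j\geq5j$. Step 3 and
Lemma 9 then give the claim at $j$. Along the way we have checked the
hypothesis of Lemma 8. $\blacksquare$

\subsection{Proof of Lemma 5}

We have $b=1>\Gamma_n(u)$. Call the pair $(k,P)$ \textit{secure} if some
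price $\lambda$ of total at most $P$ satisfies
$\Gamma_k(u|T)\geq1-\lambda(T^c)$ for all $T$. No pair $(n,P)$ is secure. By
convention $(0,0)$ is secure, with $\lambda=0$. Put $G(C)=g(\ow(C),C)$.

\smallskip\noindent\textit{Step 1: two ways to find secure pairs.}

(a) \textit{If $G(C)\geq k\geq1$, then $(k,C/k)$ is secure.} Apply Lemma 7 to
a single price attaining $\ow(C)$, so that $V_1(A)=G(C)$. Then
\begin{equation*}
\Gamma_k(u|T)\geq\frac{V_1(T)}{V_1(A)}\geq1-\frac{p^A(T^c)}{G(C)},
\qquad\text{and }p^A(A)\leq C.
\end{equation*}

(b) \textit{If $(k-1,P)$ is secure and $\ow(C)\geq1+(k-1)P$, then
$(k,P+C/\ow(C))$ is secure.} Let $\lambda$ be the price for $(k-1,P)$, and
let $c$ attain $\ow(C)$. Given $T$, put $\theta=(1-c(T^c)/w(c))_+$, so that
$\mu(T)\geq\theta w(c)$. The choices $h=\theta(1-\lambda(T^c))_+$ and
$p=\theta\lambda$ satisfy (\ref{sell}) and (\ref{buy}). Lemma 4 gives
$\Gamma_k(u|T)\geq h\geq1-\lambda(T^c)-c(T^c)/w(c)$.

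\smallskip\noindent\textit{Step 2: the critical level.} Let $t$ be the
largest $k\in\{0,\dots,n\}$ such that $G(C)\geq k$ for some $C\leq C_k$. If
$t\geq1$, then $(t,C_t/t)$ is secure by (a), so $t<n$. By the maximality of
$t$ and (\ref{g}),
\begin{equation}
G(C_r)<t+1\ \text{ for }r\leq t,\qquad
C_r\geq\frac{\ow(C_r)^2}{2r}\ \text{ for }t<r\leq n.\label{crit}
\end{equation}
We claim that
\begin{equation}
\max\{t,1\}\leq r\leq n\text{ and }C_r\geq5(r+1)\ \Longrightarrow\
(r,C_r/r)\text{ is not secure.}\label{star}
\end{equation}
This is clear for $r=n$. Suppose it fails at some $r<n$. Then
$\ow(C_{r+1})=C_r+1$. Apply (b), and then Lemma 9 with $j=r+1$, $s=C_r+1$,
$E=C_{r+1}$ and $P=C_r/r$. It follows that (\ref{star}) also fails at $r+1$,
and eventually at $n$. This proves the claim.

Consequently
\begin{equation}
C_t<5(t+1)\leq5n.\label{top}
\end{equation}
For $t\geq1$ this is (\ref{star}) at $r=t$. If $t=0$ and $C_0\geq5$, then
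$(1,C_1)$ is secure by (b) and $C_1\geq18$ by (\ref{crit}), contrary to
(\ref{star}).

\smallskip\noindent\textit{Step 3: statement $i)$.} Put $\Lambda=\ln(5en)$.
Suppose $r\leq t$ and $x_r:=C_r-(t+1)>0$, and write $\delta=C_r-\ow(C_r)$. By
(\ref{g}), (\ref{crit}) and (\ref{top}),
\begin{equation*}
x_r<\delta\ln\frac{eC_r}{\delta}\leq(1+\delta)\Lambda.
\end{equation*}
For $\delta<1$ the last inequality holds because the middle term increases in
$\delta$ on $[0,C_r]$. As $C_{r-1}=(C_r-1-\delta)_+$, we get
$x_{r-1}\leq(1-1/\Lambda)x_r$.

After $\lceil\Lambda^2\rceil=D-2$ steps the excess is at most
$5ne^{-\Lambda}<1$, that is, $C_{t-D+2}<t+2$. Each further step lowers the
mark by at least $1$ or brings it to $0$. Hence
\begin{equation}
C_r\leq(r+D)_+\quad\text{for all }r\leq t-D+2.\label{low}
\end{equation}
In particular $C_{-D}=0$.

\smallskip\noindent\textit{Step 4: statement $ii)$.} There is nothing to
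prove if $C_2\leq K$. This is the case when $t\geq D$ by (\ref{low}), and
when $2\leq t<D$ by (\ref{top}). So assume $t\leq1$ and $C_2>K\geq15$.

Put $\tau_r=C_r/\ow(C_r)$. As $C_0>0$, we have $\ow(C_1)=C_0+1$ and
$\ow(C_2)=C_1+1\geq1+\tau_1$. Two applications of (b) show that
$(2,\tau_1+\tau_2)$ is secure, so $\tau_1+\tau_2>C_2/2$ by (\ref{star}).
Since $\tau_1\leq\tau_2$, this forces $\ow(C_2)<4$, hence $\tau_1\leq C_1<3$.
Also $\ow(C_2)\geq C_0+2$. Therefore
\begin{equation*}
3>\frac{C_2}2-\tau_2=C_2\,\frac{\ow(C_2)-2}{2\ow(C_2)}\geq\frac{C_0C_2}8,
\end{equation*}
and $C_0C_2<24\leq K^2$.

\smallskip\noindent\textit{Step 5: statement $iii)$.} If $t\geq2\ell$, then
(\ref{low}) gives $C_\ell\leq\ell+D\leq2\ell$. So assume $t<2\ell$ and
$C_\ell>12\ell$. By (\ref{g}) we have $G(Q)\geq3\ell$, hence $Q>C_{3\ell}$ by
the maximality of $t$. For $2\ell<r\leq3\ell$, (\ref{crit}) gives $C_r\geq
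C_{r-1}^2/(6\ell)\geq2C_{r-1}$. Thus $Q>2^\ell C_\ell$. $\blacksquare$

\subsection{Proof of Lemma 6}

We call the maps agents. A \textit{move} applies an unused agent to the
current value, starting from $\Omega$. Suppose the lemma is false. Then the
value stays above $v$ along every sequence of moves.

For $C\leq\Omega$, let $\nu_i(C)$ be the least number of iterations of
$\phi_i$ that bring $C$ into $[0,v]$. It is finite and increases weakly with
$C$. If the value after $\alpha$ moves is $C$, the \textit{slack} of agent
$i$ is $n-\alpha-\nu_i(C)$. A move lowers no slack by more than $1$. A move
is \textit{best for} a set $J$ of unused agents if it applies a member of $J$
that minimises $\phi_i(C)$. Such a move lowers no slack in $J$.

Call an agent \textit{late} if she is unused and her slack is negative. As
long as some agent is unused, some agent is late. Otherwise, moves that are
best for all unused agents would keep their slacks non negative, and the last
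agent would reach $[0,v]$.

Call an agent \textit{fast} if her initial slack is at least $\ell$, and
\textit{slow} otherwise. There are at most $\frac n{4\kappa}$ slow agents,
and their initial slacks are at least $-D$. Choose a power of two $R$ with
$\frac n{2\kappa}\leq R<\frac n\kappa$.

We build $\kappa$ phases of $R$ moves each. In each phase the slack of an
unused slow agent never drops, and the number of late agents is at least
halved. After the $j$-th phase every unused fast agent has slack at least
$\ell-2\kappa Dj\geq0$. Since $2^\kappa>n$ and $\kappa R<n$, in the end some
agents are unused and none is late, a contradiction.

Consider then a phase that starts with all unused fast agents having slack at
least $h+2\kappa D$, where $h\geq0$. We compare two ways to run it.

\smallskip\noindent\textit{Step 1: the first run.} Each move is best for the
set of unused agents who are slow or have slack exactly $h$. This set is non
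empty, because it contains the late agents. The slacks of unused slow agents
do not drop, and those of unused fast agents stay at least $h$.

At least $R/2$ of the $R$ moves use fast agents, and each of these agents has
seen her slack fall to $h$ before she is used. For each of them and each
$j=0,\dots,2\kappa-1$, \textit{flag} the first move of the phase after which
her slack is $h+jD$. This gives her $2\kappa$ distinct flagged moves.

Halve the phase repeatedly into dyadic blocks of consecutive moves. For each
of these agents, $2\kappa-1$ blocks contain a flagged move of hers in both
halves. The blocks of length at least two have total length $R\log_2R\leq
R(\kappa-1)$, which is less than $(2\kappa-1)R/2$. So there is a block, made
of the moves $\alpha+1,\dots,\alpha+\beta$, in which more than $\beta$ agents
have at least two flagged moves. All of them are unused after move $\alpha$.

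\smallskip\noindent\textit{Step 2: the second run.} Copy the first run up to
move $\alpha$. From then on, make moves that are best for all unused agents.
Again the slacks of unused slow agents do not drop, and those of unused fast
agents stay at least $h$.

One of the agents found in Step 1, say $i$, is still unused after move
$\alpha+\beta$ of the second run. Let $\varsigma$ be her slack after move
$\alpha$, and let $\gamma$ be her second flagged move in the block. In the
first run her slack after move $\gamma$ is at most $\varsigma-D-1$. In
particular $\gamma-D>\alpha$.

Let $C$ be the value after move $\gamma$ of the first run, and $C'$ the value
after move $\gamma-D$ of the second. In the second run her slack at that time
is still at least $\varsigma$, so
\begin{equation*}
\nu_i(C')\leq n-\gamma+D-\varsigma<\nu_i(C).
\end{equation*}
Hence $C'<C$.

\smallskip\noindent\textit{Step 3: one run halves the late agents.} Since
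$C'<C$, the slack of every agent after move $\gamma-D$ of the second run
exceeds by at least $D$ her slack after move $\gamma$ of the first.

An agent who is late at the end of the first run is slow, so she had slack at
least $-D$ after move $\gamma$. In the second run her slack is therefore non
negative after move $\gamma-D$, and it does not drop as long as she is
unused. So nobody is late at the end of both runs.

An agent who is late at the end of either run was already late when the phase
started. One of the two runs therefore leaves at most half of those agents
late, and we adopt that run. $\blacksquare$

\end{document}
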